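\documentclass[reqno,10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,tikz}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dE}{\mathsf{E}}
\newcommand{\dW}{\mathsf{W}}
\newcommand{\dNE}{\mathsf{NE}}
\newcommand{\dNW}{\mathsf{NW}}
\newcommand{\dSE}{\mathsf{SE}}
\newcommand{\dSW}{\mathsf{SW}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[Valence bond states for the triangular lattice on the torus]
{Valence bond states for\\ the triangular lattice on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A dimer covering of a lattice determines a \emph{valence bond state} of
spin-$\frac12$ particles. These states are expected to be linearly independent
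on the triangular lattice. We prove independence on every large torus with one
hole of a fixed size, and on every cylinder whose closed rows have length at
least four. For the unpunctured torus with $N$ sites we show that all but a
proportion $e^{-cN}$ of the states occur in no linear relation. In particular
the overlap matrix has asymptotically full rank, and the resonating valence bond
states of the different topological sectors are independent for all non-zero
amplitudes.
\end{abstract}

\maketitle

\section*{Introduction}

A \emph{nearest-neighbour valence bond state} is obtained by placing a spin
singlet on each edge of a perfect matching of a lattice. Anderson
\cite{anderson} proposed superpositions of such states on the triangular
lattice as a model of a spin liquid. They also underlie the quantum dimer model
\cite{RK}, whose triangular version \cite{MS1} is a standard example of
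topological order. The passage from spins to dimers inverts the Gram matrix, or
\emph{overlap matrix}, of the states (see \cite{RK,SMP}), so one needs to know
that they are linearly independent. The torus is the case of most interest,
since it carries the topological sectors.

Chayes, Chayes and Kivelson \cite{CCK} proved independence for the square,
honeycomb and square-octagon lattices with open boundary. Seidel \cite{seidel}
treated the kagome lattice, on the torus as well, by reducing the question to a
finite cell with free boundary spins. Wildeboer and Seidel \cite{WS} carried
this reduction out, with computer assistance, for a dozen further lattices. The
triangular lattice is not among them. There independence has been checked on
finite clusters and is expected for large systems \cite{MS2,MR,SMP}, but we
know of no proof with any periodic boundary condition.

Our main result, Theorem~\ref{thm:main}, exhibits a set $\pi$ of sixty dimers
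with the following property. On any torus with both periods at least $40$, a
covering which contains $\pi$ has coefficient zero in \emph{every} linear
relation among the valence bond states. This gives full independence on a torus
with one bounded hole (Corollary~\ref{cor:hole}). On the unpunctured torus it
confines all relations to a set of coverings whose proportion is exponentially
small in the area (Theorem~\ref{thm:rank}). We also obtain full independence on
cylinders (Corollary~\ref{cor:cyl}). We do not exclude relations within the
exceptional set, so exact invertibility of the overlap matrix of the unpunctured
torus remains open.

The closest statement known to us is a recent one for the checkerboard lattice
\cite{GKS}, where the coverings containing a fixed patch are shown, using local
projectors found numerically, to be independent of one another. Our method is
different, and uses no computer calculation. We regard the states as
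polynomials and pass repeatedly to initial forms. The degenerations involved are
those attached to trees in the tropical Grassmannian of planes \cite{SS}, which
Bernstein \cite{bernstein} used to study algebraic independence of Pl\"ucker
coordinates. The new point is to let the hypothetical relation choose the
degeneration. We cut the torus along paths which turn only when \emph{all} the
surviving coverings force them to. Every turn then carries a dimer common to
these coverings, and this prevents the initial forms from cancelling.

We fix notation in \S\ref{sec:notn}, treat a single row in \S\ref{sec:row}, and
treat cylinders in \S\ref{sec:cyl}. The paths are constructed in
\S\ref{sec:cut}. The main theorem is proved in \S\ref{sec:main} and its
consequences are drawn in \S\ref{sec:cons}. An appendix shows how to insert
$\pi$ into an arbitrary covering.

\section{Notation and first definitions}\label{sec:notn}

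The triangular lattice has vertex set $\Z^2$. The neighbours of a vertex are
obtained by adding
\[
\dE=(1,0),\quad \dNE=(0,1),\quad \dNW=(-1,1),\quad
\dW=-\dE,\quad \dSW=-\dNE,\quad \dSE=-\dNW .
\]
The vertex $(i,j)$ has \emph{column} $i$, \emph{row} $j$ and \emph{abscissa}
$i+j/2$. The torus $T$ is the quotient by the periods $(L,0)$ and $(s,L')$,
where $s\in\Z$ is arbitrary and $N=LL'$ is even. Thus each row is a cycle of
length $L$.

A \emph{covering} is a perfect matching, and its edges are \emph{dimers}. We
identify the tensor product of one copy of $\C^2$ for each vertex with the space
of multilinear polynomials in variables $x_v$. The singlet on an edge $uv$ is
then $x_u-x_v$. For a matching $D$ and a set $X$ of vertices put
\[
\varphi_X(D)=\prod_{uv\in D,\ u,v\in X}(x_u-x_v),
\qquad x^X=\prod_{v\in X}x_v .
\]
The valence bond state of a covering $D$ of $T$ is $\varphi_T(D)$. These products
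depend on an orientation of the edges only through their signs, which we absorb
into coefficients. A \emph{relation} will always mean a vanishing linear
combination with at least one term and with all its coefficients non-zero.

\section{Independence in a single row}\label{sec:row}

Let $I$ be a full row or a proper interval in a row. Let $A$ be a set of vertices
in the row below, each with a neighbour in $I$; we call them \emph{anchors}. If
$I$ is an interval, we allow one of its end vertices to be declared \emph{loose}.

\begin{defn}
A \emph{pattern} is a set of disjoint edges covering $A$, each lying in $I$ or
joining $A$ to $I$, together with a choice of whether to discard the loose vertex
if it is uncovered. When $A$ is a full row there are two patterns, which we
identify. Let $H$ be the set of edges of the pattern lying in $I$, and $U$ the set
of vertices of $I$ which are neither covered nor discarded. The \emph{row
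polynomial} of the pattern is
\[
\rho=x^U\prod_{uv\in H}(x_u-x_v).
\]
\end{defn}

\begin{lem}\label{lem:row}
The row polynomials are linearly independent, unless $I$ is a full row and
$A=\emptyset$. In that case there is a single relation up to scalar, and its terms
are the $L$ patterns with $|H|=1$.
\end{lem}

\begin{proof}
Let $I$ be an interval $v_1,\dots,v_k$, numbered so that the loose vertex, if any,
is $v_k$. In the lexicographic order with $x_{v_k}>\dots>x_{v_1}$, the leading
monomial of $\rho$ involves $U$ and the later end of each edge of $H$. Consider a
maximal run of consecutive vertices missing from this monomial. All of them except
possibly the last are matched to anchors, and each anchor adjacent to the run is
matched into it. So the number of adjacent anchors tells us whether the last vertex
is matched to an anchor. If it is not, then it is discarded when it is $v_k$, and
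matched to its successor otherwise. The edges between $A$ and $I$ form a forest, so
$A$ can be matched to a given set in at most one way. Hence the leading monomial
determines the pattern.

Let $I$ be a full row. If $A$ is a full row there is nothing to prove. If $A$ is
neither empty nor full, number $I$ so that $v_L$ and $v_1$ are the neighbours of some
anchor. Then $v_Lv_1\notin H$, and the same argument applies with runs read
cyclically.

Finally let $A=\emptyset$, and put $y_i=x_{v_{i+1}}^{-1}-x_{v_i}^{-1}$. Up to sign,
the $\rho/x^I$ are distinct squarefree monomials in the $y_i$. The ideal of
polynomial relations among the $y_i$ is generated by $\sum_i y_i$. Comparing degrees
in each variable shows that a multilinear multiple of this sum is a scalar multiple.
\end{proof}

We shall use the lemma as follows. Suppose that $\sum c_D\varphi_X(D)=0$ is a
relation. Let $I\subseteq X$ be a full row, or a union of pairwise non-adjacent
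intervals in one row, whose neighbours in $X\setminus I$ all lie in the row above.
Suppose that all the $D$ induce patterns on $I$ with the same anchors, the vertices
of $U$ being those matched into $X\setminus I$. The part of $\varphi_X(D)$ of highest
degree in the variables of $I$ is $\pm\rho(D)\,\varphi_{X\setminus I}(D)$, where
$\rho(D)$ is the product of the row polynomials. Take the part of highest degree in
the relation. Unless we meet the exception in Lemma~\ref{lem:row}, we obtain a
relation $\sum\pm c_D\varphi_{X\setminus I}(D)=0$ in which all the $D$ have the same
pattern on $I$. We call this \emph{removing} $I$.

\section{Cylinders with prescribed boundary}\label{sec:cyl}

Let $C$ consist of $m$ consecutive full rows. Let $A$ and $B$ be subsets of the rows
just below and just above $C$. A covering of $(C,A,B)$ is a perfect matching of
$C\cup A\cup B$ in which every dimer meets $C$. We identify coverings which differ
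only in the way $A$ or $B$ is matched to the same set of vertices; this can happen
only if that set is a full row. To a covering $M$ we attach $\varphi_C(M)$ and
\[
\varphi^*_C(M)=\varphi_C(M)\prod_{v\text{ matched to }B}x_v .
\]

\subsection{The polynomials $\varphi_C^*$}

\begin{prop}\label{prop:star}
Let $L\ge4$. For any $m\ge1$, $A$ and $B$, the polynomials $\varphi^*_C(M)$ are
linearly independent.
\end{prop}

\begin{proof}
We use induction on $m$. For $m=1$ these are row polynomials. The exceptional
relation cannot occur: it would require $|B|=L-2>0$, and the edge beneath a vertex of
$B$ is never a dimer.

Let $m\ge2$ and take a relation. If $A\neq\emptyset$, or if each of its coverings has
at least two dimers inside the bottom row, then we remove that row. The set $U$, which
replaces $A$, is not a full row, so distinct coverings remain distinct. This
contradicts the induction hypothesis.

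So let $A=\emptyset$, and suppose that some covering in the relation has at most one
dimer inside the bottom row. Write $a_i$ and $b_i$, for $i\in\Z/L$, both for the
vertices of the two lowest rows and for their variables, with $b_i$ adjacent to $a_i$
and $a_{i+1}$. The coverings with no dimer $a_ia_{i+1}$ contribute
\[
\psi\prod_i(a_i-b_i)+\psi'\prod_i(a_i-b_{i-1}),
\]
where $\psi$ and $\psi'$ are combinations of polynomials $\varphi^*$ for the other
$m-2$ rows (scalars if $m=2$). The coverings whose only such dimer is $a_ia_{i+1}$
contribute, in highest degree in the $a$'s,
\[
G_i\,(a_i-a_{i+1})\prod_{l\neq i,i+1}a_l ,
\]
where $G_i$ is a combination of polynomials $\varphi^*$ for the other $m-1$ rows. The
part of the relation of degree $L$ in the $a$'s gives $\psi'=-\psi$. The coefficient of
$\prod_{l\ne i}a_l$ then gives $(b_{i-1}-b_i)\psi+G_{i-1}-G_i=0$. Therefore
\[
\Lambda=G_i+b_i\psi
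\]
does not depend on $i$.

In a covering contributing to $G_i$, exactly two of the $b$'s are not matched downwards,
and one of them is $b_i$. So every monomial of $G_i$ has degree at most two in the $b$'s,
and contains $b_i$ if this degree is two. Computing $\Lambda$ with an index other than
$i,j$ shows that the coefficient of $b_ib_j$ in $\Lambda$, and hence in $G_i$, is zero.
This coefficient comes from the coverings in which $b_i$ and $b_j$ are matched upwards.
By induction (trivially if $m=2$), no such covering occurs.

Thus $b_i$ is always matched to $b_{i\pm1}$ in $G_i$. It follows that $G_i$ involves no
$b$'s other than $b_{i-1},b_i,b_{i+1}$, and vanishes when these are equal. As $L\ge4$,
the polynomial $\Lambda$ involves none of the $b$'s. Setting them all to $0$ gives
$\Lambda=0$, and setting them all to $1$ then gives $\psi=0$. So $\psi$, $\psi'$ and all
the $G_i$ vanish, which again contradicts the induction hypothesis.
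\end{proof}

Taking $A=B=\emptyset$ we have the following.

\begin{cor}\label{cor:cyl}
The valence bond states on a cylinder made of any number of rows of length $L\ge4$ are
linearly independent. \qed
\end{cor}

The bound on $L$ is sharp. Two rows of length $3$ form an octahedron, which has eight
coverings, while the singlet space of six spins has dimension five.

\subsection{The polynomials $\varphi_C$ for two rows}

If $B=\emptyset$ then $\varphi_C=\varphi_C^*$. If $A=\emptyset$ then inverting all the
variables and multiplying by $x^C$ takes $\varphi_C$ to $\pm\varphi^*_C$. So
Proposition~\ref{prop:star} gives independence of the $\varphi_C(M)$ in these cases. In
general more care is needed.

\begin{lem}\label{lem:two}
Let $m=2$ and $L\ge4$. Suppose that $|A|\neq|B|$, or that $|A|=|B|\le L-4$. Then the
polynomials $\varphi_C(M)$ are linearly independent.
\end{lem}

\begin{proof}
We may assume that $|B|\ge|A|>0$. Write $b_i$ for the row next to $A$ and $a_i$ for the
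row next to $B$, with $b_i$ adjacent to $a_i$ and $a_{i+1}$. Give the index $i$ also to
the edge $a_ia_{i+1}$ and to the vertex above it, so that $B\subseteq\Z/L$. Put
\[
y_i=a_{i+1}-a_i,\qquad F=(\Z/L)\setminus B,\qquad u=|F|,\qquad h=\tfrac12(|B|-|A|).
\]
For a covering, let $K$ be the set of $i$ with $b_i$ matched to one of the $a$'s, and
let $H_a$ and $H_b$ be the sets of dimers inside the two rows. Counting vertices gives
$|K|=u-2|H_a|$ and $|H_b|=h+|H_a|$. Write $[H_b]$ for the product of the singlets on $H_b$.

Two coverings with the same data $(K,H_a,H_b)$ differ along alternating cycles joining the
$a$'s to $K$ and $B$. Such a cycle either has length four and comes from an index
$i\in K\cap B$, or goes round the cylinder. At each $i\in K\cap B$ both choices are
possible, independently, and they give the factors $b_i-a_i$ and $b_i-a_{i+1}$. The second
kind of cycle gives distinct coverings exactly when $H_a=\emptyset$ and $K=F\ne\emptyset$.
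Then there are two coverings, which we call an \emph{exceptional pair}.

At each $i\in K\cap B$ replace the two factors by $b_i-a_i$ and their difference $y_i$.
This is an invertible change, so it suffices to rule out a relation among the new
polynomials. Apart from the exceptional pairs, these are labelled by $(K,H_a,H_b)$ and the
set $V\subseteq K\cap B$ of indices at which $y_i$ is chosen. The part of lowest degree in
the $a$'s is
\[
\pm\, y^{Y}\,b^{K\setminus V}[H_b],\qquad Y=H_a\cup V .
\]
Since $H_a\subseteq F$ and $V\subseteq B$, the set $Y$ determines $H_a$ and $V$. For fixed
$V$ the polynomials $b^{K\setminus V}[H_b]$ are independent by Lemma~\ref{lem:row}, because
$A\neq\emptyset$. As in that lemma, the $y^Y$ of a given degree other than one are
independent. So a relation must have a term with $|Y|\le1$. We show that it has none.

In degree $0$ in the $a$'s, we see that the terms with $Y=\emptyset$ form exceptional pairs
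with opposite coefficients. They contribute
\[
\chi\Big(\prod_{p\in F}(b_p-a_p)-\prod_{p\in F}(b_p-a_{p+1})\Big),
\]
with $\chi$ a combination of products $[H_b]$. Let $y_iG_i$ be the lowest part of the sum of
the terms with $Y=\{i\}$. In degree $1$ we find a polynomial $\Lambda$ such that
\begin{equation}\label{eq:Lambda}
\Lambda=G_i\quad(i\in B),\qquad\qquad
\Lambda=G_p+\chi\, b^{F\setminus\{p\}}\quad(p\in F).
\end{equation}
For $i\in B$, the polynomial $G_i$ does not involve $b_i$ and is homogeneous of degree
$u-1+h$. Hence $\Lambda$ is a multilinear form of this degree in the $u$ variables $b_p$,
$p\in F$.

We claim that $\Lambda=0$. If $h\ge1$ then $\Lambda$ is a scalar multiple of $b^F$. It
vanishes when all the $b$'s equal $1$, as each $[H_b]$ does, so it is zero.

If $h=0$ then $u\ge4$, $\chi$ is a scalar, and $\Lambda=\sum_{q\in F}\lambda_q b^{F\setminus\{q\}}$.
Given $q$, choose three cyclically consecutive elements $p^-,p,p^+$ of $F$, all different
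from $q$. Let $J$ be the arc of indices strictly between $p^-$ and $p^+$ which contains $p$.
Consider the linear functional which adds up the coefficients of the monomials
$b_v\,b^{F\setminus\{p,q\}}$ for $v\in J$. It takes the value $\lambda_q$ on $\Lambda$, and
vanishes on $b^{F\setminus\{p\}}$. A term of $G_p$ has the form $b^K(b_w-b_{w+1})$ and comes
from a covering with the dimer $a_pa_{p+1}$. This dimer forces the vertices of $B\cap J$ to
be matched away from it, which uses up $a_{p^-+1},\dots,a_{p^+}$. Thus $K\cap J=\emptyset$.
If both of $w,w+1$ lie in $J$, the two contributions of the term to the functional cancel.
If just one does, the other is $p^\pm$, and the monomial involving $J$ lacks the required
factor $b_{p^\pm}$. If neither does, there is no contribution. By \eqref{eq:Lambda} we get
$\lambda_q=0$, proving the claim.

Now $G_p=-\chi\,b^{F\setminus\{p\}}$ for $p\in F$. Add an indeterminate $t$ to every $b_i$.
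The left side has degree at most $u-2$ in $t$, and the coefficient of $t^{u-1}$ on the right
is $-\chi$. So $\chi=0$, and all the $G_i$ vanish. By Lemma~\ref{lem:row} there are no terms
with $|Y|\le1$.
\end{proof}

Some restriction on $A$ and $B$ is necessary. If $|A|=|B|=L-1$, the polynomials are the $2L$
differences $b_i-a_i$ and $a_{i+1}-b_i$, which sum to zero. One more row removes this
obstruction.

\begin{prop}\label{prop:cyl}
Let $L\ge8$ and $m\ge3$. For any $A$ and $B$, the polynomials $\varphi_C(M)$ are linearly
independent.
\end{prop}

\begin{proof}
Take a relation with $m\ge3$ minimal. By reflection we may assume that $|A|\ge|B|$, and we
know that $B\neq\emptyset$. Remove the bottom row. We get a relation on $m-1$ rows with $A$
replaced by a set $U$ of size at most $L-|A|$. By minimality $m=3$. If $|U|=|B|$ then
$|B|\le L/2\le L-4$. So Lemma~\ref{lem:two} applies and gives a contradiction.
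\end{proof}

\section{Cutting the torus}\label{sec:cut}

From now on $L,L'\ge40$.

\subsection{Separating sets}

Say that a set $\Gamma$ of vertices is \emph{free} for $D$ if no dimer of $D$ has both ends in
$\Gamma$. Suppose that $T\setminus\Gamma$ is partitioned into $R_0,R_1,R_2$, with no edges
between different parts, and that each vertex of $\Gamma$ has neighbours in at most two parts.
If $\Gamma$ is free for $D$, the \emph{type} of $D$ is the map $\tau\colon\Gamma\to\{0,1,2\}$
recording the part into which each vertex is matched.

\begin{lem}\label{lem:cut}
Suppose that $\sum_D c_D\varphi_T(D)=0$. Then for each $\tau$ we have
\[
\sum\pm c_D\,\varphi_{R_0}(D)\,\varphi_{R_1}(D)\,\varphi_{R_2}(D)=0,
\]
the sum being over those $D$ for which $\Gamma$ is free and the type is $\tau$.
\end{lem}

\begin{proof}
Replace $x_v$ by $k+\varepsilon x_v$ for each $v\in R_k$. If $D$ has $g$ dimers inside $\Gamma$,
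then $\varphi_T(D)$ vanishes to order $N/2-|\Gamma|+g$ in $\varepsilon$. For $g=0$ the leading
coefficient is $\pm\prod_{v\in\Gamma}(x_v-\tau(v))\prod_k\varphi_{R_k}(D)$. Each $\tau(v)$ has at
most two possible values, so the products $\prod_v(x_v-\tau(v))$ for different types are
linearly independent.
\end{proof}

\subsection{The dimers $\pi$}

The \emph{core} is $\{1,2\}\times\{1,\dots,14\}$, and its \emph{rim} is the cycle of $34$ vertices
around it. The $28$ \emph{core dimers} are
\[
(2,j)(3,j)\ \ (1\le j\le14),\qquad (0,j)(1,j)\ \ (2\le j\le13),\qquad
(1,0)(1,1),\qquad (1,14)(0,15).
\]
They are the only way of matching these $28$ rim vertices into the core: start from $(3,14)$,
$(1,0)$ and $(0,15)$, each of which has a single neighbour there. The other rim vertices are
\begin{equation}\label{eq:six}
(2,0),\quad(3,0),\quad(0,1),\quad(0,14),\quad(1,15),\quad(2,15).
\end{equation}
Adding the dimers $(3,0)(4,0)$ and $(2,15)(3,15)$ makes the rim free.

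\begin{defn}
Let $\pi$ consist of these thirty dimers and their translates by $(0,20)$.
\end{defn}

Thus there are two cores and two rims, lying in rows $0,\dots,15$ and $20,\dots,35$.

\subsection{Paths adapted to a family of coverings}\label{ss:paths}

Fix any set of coverings of $T$, at least one of which contains $\pi$. Let $\cS(\Gamma)$ consist of
those members which contain the core dimers of both cores and for which $\Gamma$ is free. Call a
vertex \emph{pinned} if it lies on a dimer which meets $\Gamma$ and belongs to every member of
$\cS(\Gamma)$.

We begin with $\Gamma$ equal to the union of the rims, so that $\cS(\Gamma)\ne\emptyset$. Keeping
this property, we add to $\Gamma$ a path $P$ which starts at $(4,8)$, travels east, and stops on
reaching column $L-1$. It will stay in rows $4,\dots,11$, so all rim vertices adjacent to it are
matched into the core. Call the current end $z$ of the path \emph{blocked} if $z$ is matched to
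$z+\dE$ in every member of $\cS(\Gamma)$. A vertex of column $L-1$ is never blocked. After each of
the following operations, the end of the path has strictly larger abscissa than its other vertices.

\smallskip
\noindent\emph{The end is not blocked.} Add $z+\dE$. Its only neighbour on the path is $z$, so
$\cS(\Gamma)$ remains non-empty.

\smallskip
\noindent\emph{The end is blocked.} In this case $z$ will be the starting vertex, or will have been
reached by a step $\dE$. We turn upwards if $z$ lies below row $8$, and downwards otherwise. We
describe the upward turn; the other is its reflection in the row of $z$.

Put $z_k=z+k\,\dNE$. If the path ends with $z_0,\dots,z_k$ and $z_k$ is blocked, then the only
neighbour of $z_{k+1}$ on the path is the pinned vertex $z_k$. Hence adding $z_{k+1}$ does not change
$\cS(\Gamma)$. If in this way we reach an unblocked $z_k$ with $k\le4$, the turn ends there.

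Otherwise every member of $\cS(\Gamma)$ matches $z_k$ to $z_k+\dE$ for $0\le k\le4$. Since
$\cS(\Gamma)$ has not changed during the turn, this remains true if we withdraw some of
$z_1,\dots,z_4$. Put $f_k=z_k+\dW$ and pick $D\in\cS(\Gamma)$. There is $p\in\{1,2\}$ with
$f_{p+1}f_{p+2}\notin D$. We take the turn to be
\begin{equation}\label{eq:cross}
z_0,\ \dots,\ z_p,\ f_{p+1},\ f_{p+2},\ z_{p+2},\ z_{p+1}+\dE ,
\end{equation}
as in Figure~\ref{fig:cross}. The path before $z_0$ has abscissa at most that of $z_0+\dW$, with
equality only at that vertex, so it is not adjacent to $f_{p+1}$ or $f_{p+2}$. The other vertices in
\eqref{eq:cross} are pinned, and their partners are not in $\Gamma$. So $\Gamma$ is still free for $D$.
The new end is not blocked, being matched to $z_{p+1}$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x={(0.9cm,0cm)},y={(0.45cm,0.78cm)}]
\foreach \k in {0,...,4}{
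  \draw[line width=4pt,gray!50] (0,\k)--(1,\k);
  \foreach \i in {-2,...,3} \fill (\i,\k) circle (1.1pt);}
\draw[thick,->] (-2,0)--(0,0)--(0,1)--(-1,2)--(-1,3)--(0,3)--(1,2)--(2.8,2);
\node[below] at (0,0) {$z_0$};
\node[above] at (0,4) {$z_4$};
\node[left] at (-1,2) {$f_2$};
\node[left] at (-1,3) {$f_3$};
\end{tikzpicture}
\caption{The turn \eqref{eq:cross} with $p=1$. The shaded dimers belong to every member of
$\cS(\Gamma)$.}\label{fig:cross}
\end{figure}

\smallskip
The first turn is downwards, so $P$ never returns to the columns of the rim. A turn changes the row by
at most four, which gives the stated range of rows. Each turn which does not end the path is followed
by a step $\dE$, and the construction terminates.

We then build a path $P'$ from the second rim in the same way. Each path, together with its rim, goes
once round the torus. Let $R_0$ be the union of the cores, $R_1$ the rest of $T\setminus\Gamma$ lying above
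$P$ and below $P'$, and $R_2$ the remainder. A path vertex has no neighbour in $R_0$, and a rim vertex has
neighbours in at most one of $R_1,R_2$. So Lemma~\ref{lem:cut} applies.

For $0\le j\le15$, an \emph{interval} of $R_1$ in row $j$ is a maximal run of consecutive unpinned vertices
of $R_1$ in that row. An \emph{extra edge} of an interval joins one of its vertices to an unpinned vertex of
$\Gamma$ in row $j$ or $j+1$. For $R_2$ we make the same definitions with $j-1$ in place of $j+1$. In rows
$20,\dots,35$ we interchange $R_1$ and $R_2$.

\begin{lem}\label{lem:extra}
Every interval has at most one extra edge, and such an edge is attached to an end of the interval.
\end{lem}

\begin{proof}
It is enough to consider rows $0,\dots,15$. Let $w\in\Gamma$ be unpinned, and let $vw$ be an extra edge.

Suppose that $w\in P$ is not one of the vertices $f_k$ of a turn \eqref{eq:cross} or its reflection. Then $w$ is
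entered by a step $\dE$, $\dNE$ or $\dSE$, and left by a step $\dE$ (counting the steps from and to the rim). So
its lower neighbours are not in $R_1$, and its upper neighbours are not in $R_2$. Hence $v=w+\dW$.

For $w=f_{p+2}$ in an upward turn the same holds, since its lower neighbours are $f_{p+1}$ and the pinned vertex
$z_{p+1}$. For $w=f_{p+1}$, the vertex $w+\dE=z_{p+1}$ is pinned, and the only further possibility is $v=w+\dSW$.
In that case $v+\dE=z_p$ is pinned. Downward turns are symmetric.

Finally let $w$ be in the list \eqref{eq:six}. Apart from $v=w+\dW$, the possible pairs $(v,w)$ are
\[
\big((-1,2),(0,1)\big),\qquad \big((4,0),(3,0)\big),\qquad \big((3,15),(2,15)\big).
\]
In the first of these $v+\dE=(0,2)$ is pinned.

So, except for the last two pairs, $v$ is the right end of its interval. It has only one extra edge: this goes to
$v+\dE$ if that vertex is unpinned, and to $v+\dNE$ (for $R_1$) or $v+\dSE$ (for $R_2$) otherwise. The last two pairs
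are attached to left ends in rows $0$ and $15$. There are no other extra edges for intervals in those rows, because
$(1,0)$ and $(0,15)$ are pinned.
\end{proof}

\section{The independence theorem}\label{sec:main}

\begin{thm}\label{thm:main}
Let $L,L'\ge40$. If $\sum_D c_D\varphi_T(D)=0$, the sum being over all coverings of $T$, then $c_D=0$ for every $D$
which contains a translate of $\pi$.
\end{thm}

\begin{proof}
Suppose not. After translating, some $D$ with $c_D\neq0$ contains $\pi$. Apply \S\ref{ss:paths} to the set of coverings
with $c_D\ne0$, and let $\tau$ be the type of a member of $\cS(\Gamma)$. A covering of type $\tau$ necessarily contains
the core dimers. Lemma~\ref{lem:cut} therefore gives a relation
\[
\sum\pm c_D\,\varphi_X(D)=0
\]
among the members of $\cS(\Gamma)$ of type $\tau$, where $X$ is the set of unpinned vertices of $R_1\cup R_2$. Here we
have used that pinned vertices outside $\Gamma$, including those of $R_0$, are matched into $\Gamma$ and so contribute no
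factor.

We remove the intervals of $R_1$ in rows $j=0,1,\dots,15$ in turn, in the sense of \S\ref{sec:row}. Assume that the rows
before $j$ have been treated, so that all the coverings left have the same patterns there. The anchors for row $j$ are the
unpinned vertices of row $j-1$ which lie in $R_1$, or lie in $\Gamma$ and have type $1$, and whose dimers are not already
specified by these patterns. So the anchors are the same for all the coverings. A vertex of an interval is matched to an
anchor, or within the interval, or to a vertex of $X$ in row $j+1$, or along an extra edge. By Lemma~\ref{lem:extra} we may
declare the end carrying the extra edge to be loose, and discard it when that edge is a dimer. Lemma~\ref{lem:row} has no
exceptions for intervals, so the row can be removed.

In the same way we remove the intervals of $R_2$ in rows $15,\dots,0$, those of $R_2$ in rows $20,\dots,35$, and those of
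$R_1$ in rows $35,\dots,20$. Let $C_1$ consist of rows $16,\dots,19$, and $C_2$ of rows $36,\dots,L'-1$. We are left with a
relation
\begin{equation}\label{eq:last}
\sum\pm c_D\,\varphi_{C_1}(D)\,\varphi_{C_2}(D)=0
\end{equation}
in which all the $D$ agree on the dimers not meeting $C_1\cup C_2$. They therefore restrict to coverings of
$(C_k,A_k,B_k)$, for $k=1,2$ and fixed sets $A_k,B_k$. None of these sets is a full row, as each of the rows $0,15,20,35$
contains an end of a core dimer. So distinct $D$ give distinct pairs of coverings. Each $C_k$ has at least four rows, and
\eqref{eq:last} contradicts Proposition~\ref{prop:cyl}.
\end{proof}

\begin{rem}
The role of $\pi$ is to let the paths close up. We cannot prescribe the row in which $P$ arrives, and the rim provides a range
of rows in which it may end. Without this, its last vertex could be matched to its first.
\end{rem}

\section{Consequences for the overlap matrix}\label{sec:cons}

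In this section $L,L'\ge100$.

\begin{cor}\label{cor:hole}
Delete from $T$ the parallelogram $\{-5,\dots,10\}\times\{-5,\dots,40\}$, or any other set of vertices having a perfect matching
which contains $\pi$. The valence bond states of the remaining graph are linearly independent, so its overlap matrix is invertible.
\end{cor}

\begin{proof}
The parallelogram has such a matching by Lemma~\ref{lem:insert}. Multiplying a relation by the singlets of this matching would
contradict Theorem~\ref{thm:main}.
\end{proof}

\begin{thm}\label{thm:rank}
Let $\Omega$ be the set of coverings of $T$. There is an absolute constant $c>0$ such that at most $e^{-cN}|\Omega|$ coverings occur
in relations among the valence bond states. In particular the overlap matrix has rank at least $(1-e^{-cN})|\Omega|$.
\end{thm}

\begin{proof}
Choose $t=\lfloor L/100\rfloor\lfloor L'/100\rfloor\ge N/40000$ disjoint balls of radius $46$ in $T$, each with the translate of $\pi$
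placed as in Lemma~\ref{lem:insert}. Let $\Omega_k$ be the set of coverings which contain none of the first $k$ translates, and let $Q$ be
the number of matchings in one ball. Applying Lemma~\ref{lem:insert} in the $k$th ball gives a map
$\Omega_k\to\Omega_{k-1}\setminus\Omega_k$ with fibres of size at most $Q$. Hence $|\Omega_k|\le\frac{Q}{Q+1}|\Omega_{k-1}|$, and
$|\Omega_t|\le(\frac{Q}{Q+1})^t|\Omega|$. By Theorem~\ref{thm:main} every relation is supported on $\Omega_t$. The rank of the overlap matrix
is the dimension of the span of the states, since the inner product is positive definite.
\end{proof}

Two coverings lie in the same \emph{topological sector} if their symmetric difference is zero in the first homology of the torus with
coefficients in $\Z/2$.

\begin{cor}\label{cor:sectors}
Choose any non-zero amplitudes $\alpha_D$. The resonating valence bond states $\sum_{D\in\sigma}\alpha_D\varphi_T(D)$, one for each sector
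$\sigma$, are linearly independent.
\end{cor}

\begin{proof}
A change inside a ball preserves the sector, so by Lemma~\ref{lem:insert} each sector has a covering which contains $\pi$. Now apply
Theorem~\ref{thm:main}.
\end{proof}

\appendix
\section{Inserting the dimers $\pi$}

A graph is \emph{locally connected} if the neighbours of each vertex induce a connected subgraph. We use the theorem of Gordon, Orlovich and
Werner \cite{GOW}: a finite, connected, locally connected induced subgraph of the triangular lattice with at least three vertices has a
Hamiltonian cycle, with the single exception of the Star of David on $13$ vertices.

\begin{lem}\label{lem:insert}
The parallelogram of Corollary~\ref{cor:hole} has a perfect matching which contains $\pi$. If $L,L'\ge100$, any covering of $T$ can be changed
within distance $46$ of $(0,0)$ so as to contain $\pi$.
\end{lem}

\begin{proof}
For any vertex not covered by $\pi$, its neighbours covered by $\pi$ form a single arc. Indeed, up to translation by $(0,20)$, the only such
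vertices with more than two covered neighbours are $(2,0)$, $(0,1)$, $(4,1)$, $(0,14)$ and $(1,15)$, for which this is seen directly. Where there
are two, they are adjacent. Thus the parallelogram remains connected and locally connected when the vertices of $\pi$ are deleted. It still has
even order, and alternate edges of a Hamiltonian cycle give the matching.

Given a covering, let $W$ be the set of ends of the dimers which meet the hexagon of radius $45$ about $(0,0)$. A vertex of $W$ outside the hexagon
is either adjacent to two consecutive boundary vertices, or is the radially outward neighbour $v^*$ of a corner $v$. So $W$ can fail to be locally
connected only at a corner $v$ such that $v^*\in W$ and neither common neighbour of $v$ and $v^*$ is in $W$. Then $vv^*$ is a dimer; we keep it, and
delete $v$ and $v^*$ from $W$. The resulting set is connected and locally connected, and stays so when we delete the vertices of $\pi$, which lie within
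distance $38$ of $(0,0)$. It has even order, so we may match it along a Hamiltonian cycle as before.
\end{proof}

\end{document}
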